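\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{definition}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem*{theo*}{Theorem}
\newtheorem*{rema}{Remark}

\begin{document}

\title{Homological Mirror Symmetry for $\mathbb P^n$ from a Constant Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fang's theorem that the Lagrangians T-dual to
$\mathcal O(-n-1),\dots,\mathcal O(-1)$ generate a copy of
$D^bCoh(\mathbb P^n)$ in the Nadler-Zaslow Fukaya category of
$T^*(S^1)^n$. An elementary estimate shows that their Floer cohomology
has one generator for each monomial. All products, with their signs,
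follow from the action of these generators on the Floer cohomology with
the zero section, and this action is given by a constant triangle.
Neither constructible sheaves nor gradient trees are used.
\end{abstract}
\maketitle

\section{Introduction}

Homological mirror symmetry \cite{k} predicts that the coherent sheaves
on a variety are described by a Fukaya category of its mirror. For
$\bP^n$ the mirror is a Landau-Ginzburg model on $(\bC^*)^n$ \cite{hv},
and the T-duality of Strominger, Yau and Zaslow \cite{syz} turns the line
bundle $\cO(k)$ into an explicit Lagrangian $\cL(k)$ in
$(\bC^*)^n\cong T^*(S^1)^n$. Fang \cite{f} studies these Lagrangians in
the Fukaya category of Nadler and Zaslow \cite{nz}, and proves the
following theorem, which we state precisely in Section \ref{objects}.

\begin{theo*}
The branes $\cL(-n-1),\dots,\cL(-1)$ generate a triangulated category
equivalent to $D^bCoh(\bP^n)$.
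\end{theo*}

The proof in \cite{f} identifies lifts of the $\cL(k)$ to a finite cover
with standard branes, by Nadler's decomposition of the diagonal \cite{n}.
It then passes to constructible sheaves by the embedding theorem of
\cite{nz}, computes there, and descends from the cover. Fang, Liu,
Treumann and Zaslow \cite{fltz} extend the sheaf-theoretic method to
toric varieties. In other versions of the Fukaya category, Abouzaid
\cite{ab2} and Hanlon \cite{h} treat toric varieties through Morse
theory. Futaki and Kajiura \cite{fk} obtain $D^bCoh(\bP^n)$ from a
category of Morse homotopy which takes the place of the Fukaya category.

In this paper we compute directly in the category of \cite{nz}. Regard
$\cL(k)$ as a graph over the \emph{fiber} of $T^*(S^1)^n$. Intersection
points are then critical points of explicit functions on $\bR^n$, one
function for each lattice point. Each function either has no critical
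point, or can be changed on a compact set so that it has just one, at the
origin. This gives the morphism spaces. It also places the intersection
point on the zero section $Z$, so that its action on the Floer cohomology
with $Z$ is given by a constant triangle, and is nonzero. We scale every
generator to act by $1$. Associativity then forces the generators to
multiply like monomials, and no sign has to be computed. Besides the
foundations of the Fukaya category, the only result we quote is
Beilinson's description of $D^bCoh(\bP^n)$ \cite{be}.

\begin{rema}
The closest earlier arguments are those of Abouzaid \cite{ab} and
Abouzaid-Auroux \cite{aa}, which concern differently defined categories.
Indexing Floer generators by lattice points and comparing the products
with a homogeneous coordinate ring goes back to \cite{ab}, which also
suggests combining this with Beilinson's theorem. The idea of testing
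morphisms between Lagrangian sections against a torus fiber appears in
\cite[Section 5]{aa}, see Proposition 5.9 there. Constant triangles at
triple points are a standard device. Our contribution is the estimate in
Lemma \ref{critical} and the way Lemma \ref{well} combines these ideas:
one compactly supported isotopy computes both a morphism space and its
action, and no triangle bounded by three of the $\cL(k)$ is ever counted.
\end{rema}

\section{The mirror of $\bP^n$}

The compact torus orbits in the open stratum of $\bP^n$ are the sets
$\{(1:z_1:\dots:z_n): |z_a|=e^{y_a}\}$ for $y\in\bR^n$. The flat
$U(1)$ connections on an orbit are labelled by
$\gamma\in(S^1)^n=\bR^n/\bZ^n$. As in \cite{f}, the mirror is the space
of pairs $(y,\gamma)$,
$$M=T^*(S^1)^n,\qquad \omega=d\theta,\qquad
\theta=\sum_{a=1}^n y_a\,d\gamma_a ,$$
with the standard flat metric on the base. We have dropped a positive
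constant factor from $\omega$. The superpotential plays no role.

Set $y_0=0$, and define
$$\psi(y)=\frac12\log\sum_{a=0}^n e^{2y_a},\qquad
p_a(y)=e^{2y_a-2\psi(y)}\quad(0\le a\le n).$$
The $p_a$ are positive with sum $1$, and $\nabla\psi=(p_1,\dots,p_n)$.
Since $\psi-y\cdot\nabla\psi=-\frac12\sum_{a=0}^n p_a\log p_a$, we have,
with $C=\frac12\log(n+1)$,
\begin{equation}\label{psi}
y_a\le\psi\quad(0\le a\le n),\qquad 0\le\psi-y\cdot\nabla\psi\le C.
\end{equation}

\section{T-duality and Floer cohomology}

\subsection{T-dual Lagrangians as graphs}

A smooth function $\phi$ on $\bR^n$ defines a Lagrangian
$$L_\phi=\{(y,\gamma):\gamma=\nabla\phi(y)\bmod\bZ^n\}\subset M.$$
T-duality restricts the Chern connection of the metric $e^{-2k\psi}$ on
$\cO(k)$ to each torus orbit. The resulting Lagrangian of \cite{f} is
given by $\gamma_a=kp_a(y)$, that is,
$$\cL(k)=L_{k\psi}.$$

The time one flow of a Hamiltonian $u(y)$ takes $L_\phi$ to
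$L_{\phi+u}$. Because $(S^1)^n$ is compact, this flow is compactly
supported in $M$ whenever $u$ is compactly supported in $\bR^n$.

Fix a smooth nondecreasing function $\beta$, built from $e^{-1/s}$ in the
usual way, with $\beta(s)=0$ for $s\le1$ and $\beta(s)=1$ for $s\ge2$.
Put
$$\rho(y)=1+\beta(|y|)(|y|-1).$$
Thus $\rho=1$ for $|y|\le 1$ and $\rho=|y|$ for $|y|\ge2$. The gradient
$\nabla\rho$ is bounded, and is everywhere a nonnegative multiple of $y$.
Near infinity the flow of $\rho$ is the normalized geodesic flow.

\subsection{Branes in the Fukaya category}\label{objects}

We recall what is needed of the category $Fuk(M)$, with coefficients in
$\bC$. See \cite[Section 5]{nz} and \cite[Section 3]{n}, and
\cite[Sections 8--12]{s} for the underlying Floer theory.

\begin{itemize}
\item[(F1)] An object is a properly embedded exact Lagrangian with a
grading, a pin structure and a flat bundle, here always trivial of rank
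one. Its closure in the fiberwise spherical compactification
$\overline M$ must lie in a fixed analytic-geometric category. We take
the one defined by $\bR_{\mathrm{an},\exp}$ \cite{dm}. The object also
carries a tame perturbation: a family of deformations near infinity, for
small $t>0$, to Lagrangians that are tame for the conical metric. A
Lagrangian which is conical outside a compact set is tame.

\item[(F2)] Given branes $L_0,L_1,L_2$, one moves $L_s$ for time
$\delta_s$ by a Hamiltonian equal to $|y|$ near infinity, where
$0<\delta_0\ll\delta_1\ll\delta_2\ll1$. Their closures are then disjoint
at infinity. One also applies the tame perturbations, and compactly
supported Hamiltonian perturbations to achieve transversality. The
complex $hom(L_s,L_{s'})$, $s<s'$, is spanned by intersection points. The
differential $\mu^1$ and the product $\mu^2$ are signed counts of rigid
pseudoholomorphic strips and triangles. The index of a triangle is the
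degree of its output minus the degrees of its inputs.

\item[(F3)] The cohomology groups $HF(L,L')$, with the product induced
by $\mu^2$, form a unital associative category. They do not depend on the
choices in (F2), up to continuation isomorphisms that respect products.
In particular, any of the branes may be moved by a compactly supported
Hamiltonian isotopy.
\end{itemize}

\begin{lemm}\label{brane}
Each $\cL(k)$ is an object of $Fuk(M)$. Its tame perturbation can be
chosen so that it changes none of the intersection points in (F2).
\end{lemm}

\proof Since $\cL(k)$ is contractible, it is exact, and it has a brane
structure which is unique up to shift. The function $k\nabla\psi$ is
bounded and definable in $\bR_{\mathrm{an},\exp}$, so the closure of
$\cL(k)$ is of the required kind. For the tame perturbation take
$L_{k\psi_t}$, where
$$\psi_t(y)=\rho(ty)\,\psi(z),\qquad z=y/\rho(ty).$$
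This family is smooth and definable in $(t,y)$. For $t>0$ the function
$\psi_t$ equals $\psi$ on $|y|\le1/t$ and is homogeneous of degree one on
$|y|\ge2/t$. So $L_{k\psi_t}$ is conical near infinity. By \eqref{psi},
$$\nabla\psi_t(y)=\nabla\psi(z)
+t\big(\psi(z)-z\cdot\nabla\psi(z)\big)(\nabla\rho)(ty)
=\nabla\psi(z)+O(t)$$
uniformly in $y$. If $|y|\ge1/t$, then $z$ has the direction of $y$ and
$|z|\ge1/t$. Hence for small $t$ the modified part of $\cL(k)$ lies in
any given neighborhood in $\overline M$ of the boundary of $\cL(k)$ at
infinity. Branes whose closures are disjoint at infinity therefore
neither gain nor lose intersection points.\qed

\smallskip

From now on we leave the tame perturbations out of the notation. The
tangent planes of the $L_\phi$ have the form $\{d\gamma=A\,dy\}$ with $A$
symmetric. These planes form a contractible family. We fix one continuous
grading of this family and use it for every $L_\phi$. Any other grading
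of $\cL(k)$ gives a shift of the same object, and so does not affect the
category $D\cF$ below.

\begin{defi}
Let $\cF\subset Fuk(M)$ be the full $A_\infty$ subcategory on
$\cL(-n-1),\dots,\cL(-1)$. Its derived category $D\cF$ is $H^0$ of the
category of twisted complexes over $\cF$, or equivalently over its Yoneda
image.
\end{defi}

\begin{theo*}
There is an equivalence of triangulated categories
$D\cF\cong D^bCoh(\bP^n)$ which sends $\cL(k)$ to $\cO(k)$.
\end{theo*}

\subsection{Passing to a single intersection point}

At a point of $L_\phi\cap L_{\phi'}$ the vector
$m=\nabla(\phi'-\phi)(y)$ lies in $\bZ^n$. We call it the \emph{weight}
of the point. The points of weight $m$ are the critical points of
$\phi'-\phi-m\cdot y$, and the transverse ones are the nondegenerate
critical points.

The graph of $\nabla\phi$ is a preferred lift of $L_\phi$ to the
universal cover $\bR^{2n}$ of $M$, and isotopies carry this lift along.
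The weight records which translate of one lift meets the other. Strips
and triangles are simply connected, so they lift to $\bR^{2n}$. It
follows that $\mu^1$ and the continuation maps preserve weights, and that
$\mu^2$ adds them. Thus
$$HF(\cL(i),\cL(j))=\bigoplus_{m\in\bZ^n}HF(\cL(i),\cL(j))_m$$
compatibly with products.

Use $\rho$ as the Hamiltonian in (F2). The pair $\cL(i),\cL(j)$ becomes
$L_{i\psi+\delta_1\rho}$, $L_{j\psi+\delta_2\rho}$, and its points of
weight $m$ are the critical points of
$$g=q\psi+\epsilon\rho-m\cdot y,\qquad q=j-i,\quad
\epsilon=\delta_2-\delta_1>0.$$
We take $\epsilon$ so small that
$\epsilon\sum_a|\partial_a\rho|<\frac12$ everywhere. Write
$m_0=q-m_1-\dots-m_n$, and let
$$\Delta_q=\{m\in\bZ^n: m_0,m_1,\dots,m_n\ge0\}.$$
This set indexes the monomials of degree $q$ in $n+1$ variables. It is
empty for $q<0$.

\begin{lemm}\label{critical}
Let $q\ge-n$. If $m\notin\Delta_q$, then $g$ has no critical point. If
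$m\in\Delta_q$, then $y\cdot\nabla g>0$ for all large $|y|$.
\end{lemm}

\proof Suppose that $y$ is a critical point. Put
$\tau_a=\epsilon\,\partial_a\rho(y)$ for $a\ge1$, and
$\tau_0=-\tau_1-\dots-\tau_n$. Then
$$m_a=qp_a+\tau_a,\qquad|\tau_a|<\tfrac12\qquad(0\le a\le n).$$
If $q\ge0$, each integer $m_a$ exceeds $-\frac12$, so $m\in\Delta_q$.

Now let $-n\le q<0$. The $n+1$ integers $m_a$ have sum $q\geq-n$, so
$m_a\ge0$ for some $a$. For this index $\tau_a\ge|q|p_a>0$. The $\tau$'s
have sum zero, so $\tau_b<0$ for some $b$. Since $\nabla\rho$ is a
nonnegative multiple of $y$ and $y_0=0$, we get $y_b\le0\le y_a$, and
hence $p_b\le p_a$. Therefore
$$-1<-\tau_a+\tau_b\le qp_b+\tau_b=m_b<0,$$
which is impossible for an integer. This proves the first claim.

If $m\in\Delta_q$, then \eqref{psi} gives
$m\cdot y=\sum_{a=0}^n m_ay_a\le q\psi\le q\,y\cdot\nabla\psi+qC$. So
$y\cdot\nabla g\ge\epsilon|y|-qC$ for $|y|\ge2$.\qed

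\begin{lemm}\label{well}
Let $g$ be a smooth function on $\bR^n$ with $y\cdot\nabla g>0$ for
$|y|\ge R>0$. There is a compactly supported function $u$ such that the
only critical point of $g+u$ is a nondegenerate minimum at $y=0$.
\end{lemm}

\proof Let $\chi(y)=1-\beta(|y|/R)$. Choose $c$ so that $|y|^2-c\le g$ on
the support of $\chi$, and put $u=\chi\cdot(|y|^2-c-g)$. Then
$g+u=|y|^2-c$ near the origin, and
$$y\cdot\nabla(g+u)=2\chi|y|^2+(1-\chi)\,y\cdot\nabla g
+(y\cdot\nabla\chi)(|y|^2-c-g).$$
All three terms are nonnegative. For $y\ne0$, one of the first two is
positive.\qed

\begin{prop}\label{groups}
Let $j-i\ge-n$. Then $HF(\cL(i),\cL(j))_m$ is one-dimensional and lies in
degree $0$ if $m\in\Delta_{j-i}$, and it vanishes otherwise.
\end{prop}

\proof If $m\notin\Delta_{j-i}$, there is no point of weight $m$ by Lemma
\ref{critical}, and a small compactly supported perturbation creates
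none.

If $m\in\Delta_{j-i}$, take $u$ from Lemma \ref{well}. By (F3) we may
compute with
\begin{equation}\label{pair}
L=L_{i\psi+\delta_1\rho},\qquad L'=L_{j\psi+\delta_2\rho+u}.
\end{equation}
These have exactly one intersection point $x$ of weight $m$. It is
transverse and has $y=0$. A small generic change of $u$ away from the
origin preserves this and makes the points of other weights transverse.
So the summand of weight $m$ is spanned by $x$.

The tangent planes of $L$ and $L'$ at $x$ are given by symmetric matrices
$A$ and $A'$ with $A'-A$ positive definite. Such pairs form a convex set
of transverse pairs, so the degree $d$ of $x$ is the same for all
$i,j,m$. For $i=j$ we have $\Delta_0=\{0\}$, so the unital algebra
$HF(\cL(i),\cL(i))$ is one-dimensional and lies in degree $d$. Hence
$d=0$.\qed

\section{The equivalence of the categories}

Let $Z=\{y=0\}$ be the zero section. It is a compact exact Lagrangian,
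fixed by the flow of $\rho$, and we give it a brane structure. It meets
every $L_\phi$ transversely in a single point. Hence
$$V_k=HF(Z,\cL(k))$$
is one-dimensional. All the planes $\{d\gamma=A\,dy\}$ are transverse to
$Z$, and they form a connected family, so the degree of $V_k$ does not
depend on $k$.

\begin{prop}\label{action}
For $m\in\Delta_{j-i}$, the product
$HF(\cL(i),\cL(j))_m\otimes V_i\to V_j$ is nonzero.
\end{prop}

\proof We compute with the triple $Z,L,L'$, where $L$ and $L'$ are as in
\eqref{pair}. The point $x$ has $y=0$, so it is also the unique point of
$Z\cap L$ and of $Z\cap L'$. Thus the product counts pseudoholomorphic
triangles $w:S\to M$ with all three vertices at $x$. Each side of such a
triangle is a loop based at $x$ in an exact Lagrangian. By Stokes'
theorem,
\begin{equation}\label{energy}
\frac12\int_S|dw|^2=\int_S w^*\omega=\int_{\partial S}w^*\theta=0.
\end{equation}
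So the constant triangle is the only one. This holds for every compatible
almost complex structure, which may depend on the point of $S$.

It remains to see that the constant triangle is regular. Its index is
zero, because $V_i$ and $V_j$ have the same degree and the morphism $x$
has degree zero. An element of the kernel of the linearized operator is a
pseudoholomorphic map $\xi:S\to T_xM$ with boundary on the pairwise
transverse planes $T_xZ$, $T_xL$, $T_xL'$, decaying exponentially at the
three ends. The computation \eqref{energy}, carried out in the symplectic
vector space $T_xM$, shows that $\xi$ is constant, and hence zero. An
injective operator of index zero is surjective. Therefore the constant
triangle is regular, and the count is $\pm1$.\qed

\smallskip

Choose a nonzero vector $v_k\in V_k$ for each $k$. By Propositions
\ref{groups} and \ref{action}, for each $m\in\Delta_{j-i}$ there is a
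unique class
$$e^m_{i,j}\in HF(\cL(i),\cL(j))_m\qquad\text{with}\qquad
e^m_{i,j}\cdot v_i=v_j.$$
For $m'\in\Delta_{k-j}$, the product $e^{m'}_{j,k}\cdot e^m_{i,j}$ has
weight $m+m'\in\Delta_{k-i}$. By associativity it sends $v_i$ to $v_k$.
Uniqueness gives
\begin{equation}\label{product}
e^{m'}_{j,k}\cdot e^m_{i,j}=e^{m+m'}_{i,k},
\end{equation}
and it also shows that $e^0_{i,i}$ is the identity.

Let $\cB\subset Coh(\bP^n)$ be the full subcategory on
$\cO(-n-1),\dots,\cO(-1)$, and let $X_0,\dots,X_n$ be the homogeneous
coordinates. Any two indices $i,j\in\{-n-1,\dots,-1\}$ satisfy
$j-i\ge-n$. So by Proposition \ref{groups} the assignment
$$\cL(k)\mapsto\cO(k),\qquad
e^m_{i,j}\mapsto X_0^{m_0}X_1^{m_1}\cdots X_n^{m_n}$$
takes a basis of $HF(\cL(i),\cL(j))$ to a basis of
$\mathrm{Hom}(\cO(i),\cO(j))$. By \eqref{product} it is an isomorphism
from the cohomology category of $\cF$ onto $\cB$.

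An $A_\infty$ category over $\bC$ is quasi-isomorphic to a minimal
$A_\infty$ structure on its cohomology category, and quasi-isomorphic
categories have equivalent derived categories \cite[Sections 1 and 3]{s}.
The operation $\mu^d$ has degree $2-d$, while all morphisms of $\cB$ have
degree $0$. So only $\mu^2$ survives in the minimal structure, and $\cF$
is quasi-isomorphic to $\cB$. A twisted complex over $\cB$ is simply a
bounded complex of finite direct sums of objects of $\cB$. Hence $D\cF$
is equivalent to the homotopy category $K^b(\cB)$ of such complexes.
Beilinson's theorem \cite{be}, after a twist by $\cO(-1)$, states that
the natural functor $K^b(\cB)\to D^bCoh(\bP^n)$ is an equivalence. This
completes the proof.

\begin{theo*}
$D\cF\cong D^bCoh(\bP^n)$, with $\cL(k)$ corresponding to $\cO(k)$.\qed
\end{theo*}

\begin{rema}
The zero section plays the part of the point $(1:\dots:1)\in\bP^n$, and
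the normalization $e^m_{i,j}\cdot v_i=v_j$ says that every monomial takes
the value $1$ there. Nonvanishing of the products alone would not have
been enough, since it does not distinguish commuting from anticommuting
variables. The proof applies without change to any $n+1$ consecutive
branes $\cL(k)$. The bound $q\ge-n$ in Lemma \ref{critical} is sharp: for
$q=-n-1$ the origin is a critical point of weight $(-1,\dots,-1)$, in
agreement with $H^n(\bP^n,\cO(-n-1))\ne0$.
\end{rema}

\end{document}
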